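\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[semicolon]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Menu Pricing of Large Language Models:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergemann, Bonatti, and Smolin show that the buyers of a large language model
are summarized by a scalar type, that the optimal menu of token budgets is a
Mussa--Rosen menu in that type, and that spending plans implement it. We give a
self-contained proof that uses one inequality for each of these claims.
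Aggregation is Jensen's inequality. Optimality holds because no menu earns more
on a unit of quality than a posted price does. Implementation holds because each
plan lies above a single tariff and touches it once. The proof needs no Lagrange
multipliers, no derivative of the allocation or the transfer, and no prior result
on screening. It applies to every distribution of types.
\end{abstract}

\section{Introduction}

Providers of large language models sell tokens, but their customers value
completed tasks. A customer knows what each of his tasks is worth, and he decides
out of the provider's sight which tasks receive the tokens he has bought.
\citet*{bbs}, henceforth BBS, model this as a screening problem with an
infinite-dimensional type and a hidden action, and they solve it.

Their main theorem spans Propositions 1--4 of their paper and has three parts.
The value of a token budget is the product of a scalar type and a scalar quality.
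The optimal menu equates the marginal cost of quality with the ironed virtual
type. That menu can always be sold through maximum-spend plans and, if the markup
is decreasing, through two-part tariffs or minimum-spend plans. BBS obtain the
first part from Lagrangian first-order conditions and a correspondence between
rays of tokens and rays of gradients. For the second they appeal to
\citet{mussa} and to ironing. For the third they treat the formats separately,
and minimum-spend plans require an analysis of double deviations and two
differential computations.

We prove the whole theorem from the primitives, in three steps.

First, we aggregate (Section~\ref{sec:efficient}). A suitable power of the task
values is a probability density on tasks. By homogeneity, the buyer's payoff is
an average of a concave function under this density, so Jensen's inequality
identifies his best use of any budget. The efficient allocation follows at once.

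Second, we price quality one unit at a time (Section~\ref{sec:budget}). Any menu
sells each unit of quality at some marginal price, and only to buyers who value
the unit at that price or more. It therefore earns at most the monopoly profit on
that unit. The tariff that charges the monopoly price for every unit attains the
bound. Nothing has to be ironed, and no density is needed. Virtual types enter
only when we translate the answer into the formula of BBS.

Third, we compare each spending plan with this tariff
(Section~\ref{sec:indirect}). If no plan undercuts the tariff, no deviation is
profitable. With a decreasing markup, the tariff is concave in the cost of the
tokens delivered, and its tangents are two-part tariffs. A minimum-spend plan
lies above the corresponding tangent, so it needs no incentive analysis of its
own.

We do not revisit the extensions in BBS to several models, competition, and
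contractible tasks.

\paragraph{Related Literature}
The model, the theorem, and the three families of plans are due to BBS, and we
know of no other proof of their result. Among later studies,
\citet{mcdougall} add latency to a related model and solve it with virtual
values, while \citet*{bcwz} ask how well simple two-part tariffs approximate the
optimum under convex costs.

Our tools are classical, and our contribution is to arrange them into a short and
complete argument. The scalar type is the productivity index that arises when
inputs are divided among plants with decreasing returns, as in \citet{lucas}.
Pricing each unit as a separate market is the demand-profile method of
\citet*{gls} and \citet{wilson}, and the upgrades approach of \citet{jm}. See
\citet{arms16} for a survey and the preprint \citet{iwc} for a recent use of the
payoff from the marginal unit. The convex envelope that we attach to a menu is
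standard in the theory of implementation \citep{rochet}. The link between monopoly
pricing and the ironing of \citet{myerson} is due to \citet{br}, and \citet{ms}
define virtual values without densities.

Selling budgets at marginal cost goes back to \citet{arms96}. That a concave
tariff is the lower envelope of two-part tariffs is textbook material
\citep{tirole}, on which BBS also draw. \citet{wong} studies more generally which
outcomes a given class of tariff options can implement.

\section{Model}\label{sec:model}

\subsection{Task Environment}

A buyer has tasks $i\in[0,1]$. He assigns inference tokens $x_i\in\reals_+^J$ to
task $i$ and uses fine-tuning tokens $z\in\reals_+^K$ that serve all tasks.
Performance on task $i$ is
\[
  g(x_i,z)=\Psi(x_i)\Phi(z).
\]
The functions $\Psi$ and $\Phi$ are nonnegative, increasing, and continuous. The
function $\Psi$ is concave, not identically zero, and homogeneous of degree
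$\sigma\in(0,1)$. The function $g$ is concave, and strictly so where it is not
zero. Finally, for some $z_0\in\reals_+^K$,
\begin{equation}\label{eq:inada}
  \Phi(rz_0)/r^{1-\sigma}\to\infty\quad\text{as }r\downarrow0.
\end{equation}
BBS also require $\Psi$ to be differentiable and to satisfy an Inada condition.
We use neither requirement.

The buyer's private type is a measurable function $w:[0,1]\to[0,1]$, and his gross
payoff is $\int_0^1w_i\,g(x_i,z)\,di$. His \emph{aggregate type} is
\[
  \theta(w)\triangleq\Big(\int_0^1w_i^{1/(1-\sigma)}\,di\Big)^{1-\sigma}.
\]
The prior over $w$ induces a distribution $F$ of $\theta(w)$, which may be
arbitrary. We write $\bar\theta>0$ for the top of its support and consider types
with $\theta(w)\le\bar\theta$.

A \emph{bundle} $y=(X,Z)\in\reals_+^{J+K}$ lists the total tokens of each class.
Its \emph{quality} is $g(y)$. It costs the provider
$B(y)\triangleq c\cdot X+\hat c\cdot Z$, where all entries of $c$ and $\hat c$ are
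strictly positive. We assume that $\bar\theta g(y)-B(y)$ attains a
maximum.\footnote{BBS leave this assumption and continuity implicit when they
speak of efficient and cost-minimizing allocations. Some such assumption is
needed. With $g(x,z)=\sqrt{x(Az+\sqrt z)}$ and $A$ large, their stated conditions
hold but profit is unbounded.}

\paragraph{Notation}
The words ``increasing'' and ``decreasing'' are meant weakly. We write
$a^+=\max\{a,0\}$, and $\one\{\cdot\}$ is an indicator. Proofs are collected in
Appendix~\ref{app:proofs}.

\subsection{Mechanism Design}

The provider observes token totals but not their division among tasks. Type $w$
therefore values the bundle $y=(X,Z)$ at
\[
  U(w,y)\triangleq\max\Big\{\int_0^1w_i\,g(x_i,Z)\,di:\ x_i\ge0,\
  \int_0^1x_i\,di\le X\Big\}.
\]
A \emph{menu} measurably assigns a bundle $y_w$ and a payment $t_w$ to each type.
It must be incentive compatible and individually rational: for all $w$ and $w'$,
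\[
  U(w,y_w)-t_w\ge\max\{U(w,y_{w'})-t_{w'},\,0\}.
\]
A menu is \emph{optimal} if it maximizes $\expect[t_w-B(y_w)]$.

\section{Efficient Solution}\label{sec:efficient}

We start with the buyer's use of a fixed bundle. BBS reach this problem after
solving the planner's, but it is quicker to take the two in the opposite order.

\begin{proposition}[Buyer Indirect Utility]\label{prop:utility}
For every type $w$ and bundle $y=(X,Z)$,
\[
  U(w,y)=\theta(w)\,g(y).
\]
If this value is not zero, the optimal division of tokens is
$x_i=(w_i/\theta(w))^{1/(1-\sigma)}X$, uniquely up to a null set of tasks.
\end{proposition}

The buyer thus cares about a bundle only through its quality. The provider cares
about the least cost of that quality,
\[
  C(Q)\triangleq\min\{B(y):g(y)\ge Q\}.
\]

\begin{lemma}[Cost Function]\label{lem:cost}
Each $Q\ge0$ has a unique cheapest bundle, whose quality is exactly $Q$. The
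function $C$ is strictly increasing, strictly convex, and continuously
differentiable, with $C(0)=C'(0)=0$.
\end{lemma}

Since $\bar\theta Q-C(Q)$ attains a maximum, there is $\bar Q>0$ with
$C'(\bar Q)=\bar\theta$. Hence $C'$ is an increasing bijection from $[0,\bar Q]$
to $[0,\bar\theta]$. An allocation is \emph{efficient} for type $w$ if it
maximizes his gross payoff net of the cost of the tokens.

\begin{proposition}[Efficient Allocation]\label{prop:efficient}
The efficient allocation for type $w$ uses the cheapest bundle of the quality $Q$
that solves $C'(Q)=\theta(w)$. It divides inference tokens among tasks in
proportion to $w_i^{1/(1-\sigma)}$. In particular, token totals and surplus depend
on $w$ only through $\theta(w)$.
\end{proposition}

Capacity limits on token totals only restrict the bundles over which
$\theta(w)g(y)-B(y)$ is maximized, so $\theta(w)$ remains a sufficient statistic
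in their presence.

\section{Menus of Token Budgets}\label{sec:menus}

We now construct a tariff for quality. The same tariff yields both the optimal
menu and its implementations.

\subsection{Optimal Budget Mechanism}\label{sec:budget}

The $q$-th unit of quality is worth $\theta$ to the buyer and costs $C'(q)$ to
produce. Consider a monopolist who sells only one such unit, at cost $k\ge0$. Her
demand and her profit are
\[
  D(p)\triangleq\Pr[\theta(w)\ge p],\qquad
  \pi(k)\triangleq\max_{p\ge0}\,(p-k)D(p).
\]
Let $P(k)$ be an optimal price. For $k\ge\bar\theta$ we have $\pi(k)=0$, and we
take $P(k)=k$.

\begin{lemma}[Posted Prices]\label{lem:prices}
For $k<\bar\theta$, an optimal price exists, $\pi(k)>0$, and
$k<P(k)\le\bar\theta$. The function $P$ is increasing, and the optimal price is
unique for all but countably many $k<\bar\theta$.
\end{lemma}

Define the cost up to which this monopolist serves type $\theta$,
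\[
  \kappa(\theta)\triangleq\sup\{k\ge0:P(k)\le\theta\},
\]
with $\kappa(\theta)=0$ if the set is empty. For $\theta\in[0,\bar\theta]$, define
$Q(\theta)$ and $t(\theta)$ by
\begin{equation}\label{eq:menu}
  C'(Q(\theta))=\kappa(\theta),\qquad
  t(\theta)=\theta Q(\theta)-\int_0^\theta Q(r)\,dr,
\end{equation}
and let $y(\theta)$ be the cheapest bundle of quality $Q(\theta)$.

\begin{proposition}[Optimal Menu]\label{prop:menu}
The menu that assigns $y(\theta(w))$ and $t(\theta(w))$ to type $w$ is optimal,
and every optimal menu agrees with it almost surely. Its profit is
\[
  \Pi^*\triangleq\int_0^\infty\pi(C'(q))\,dq.
\]
\end{proposition}

This menu is what buyers choose when each unit of quality carries its own
monopoly price, that is, under the tariff
\begin{equation}\label{eq:tariff}
  T(Q)\triangleq\int_0^Qp(q)\,dq,\qquad p(q)\triangleq P(C'(q)).
\end{equation}
Later units cost more and so carry higher prices. A buyer who wants a given unit
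therefore also wants all earlier ones, and the separate markets do not interfere
with each other. Because $P(k)\ge k$, we have $\kappa(\theta)\le\theta$, so
quality is distorted downward. For example, if $F$ is uniform on $[0,1]$, then
$P(k)=(1+k)/2$ for $k\le1$, $\kappa(\theta)=(2\theta-1)^+$, and
$T(Q)=(Q+C(Q))/2$ for $Q\le\bar Q$.

BBS state the solution in terms of the virtual type
$\varphi(\theta)=\theta-(1-F(\theta))/f(\theta)$, ironed as in \citet{myerson}.
We recall the definition. Let
$R(u)\triangleq u\max\{p:D(p)\ge u\}$, with $R(0)=0$, be the revenue from selling
with probability $u\in[0,1]$, and let $\bar R$ be its least concave majorant. The
\emph{ironed virtual type} is $\bar\varphi(\theta)\triangleq\bar R'(D(\theta))$,
wherever $D(\theta)\in(0,1)$ and the derivative exists. In the usual setting, where
$F$ has a strictly positive density $f$ on an interval, this defines $\bar\varphi$
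at all but countably many points of the interval, and $\bar\varphi=\varphi$ if
$\varphi$ is increasing.

\begin{lemma}[Virtual Type]\label{lem:virtual}
Wherever $\bar\varphi$ is defined, $\kappa(\theta)=\bar\varphi(\theta)^+$.
\end{lemma}

Thus \eqref{eq:menu} excludes the types with $\bar\varphi(\theta)\le0$ and sets
$C'(Q(\theta))=\bar\varphi(\theta)$ for the rest. This is Proposition 3 of BBS.

\subsection{Indirect Mechanisms}\label{sec:indirect}

BBS consider three ways of letting the buyer compose his own bundle. In each, he
selects one plan or declines them all.

\begin{definition}[Spending Plans]
In a \emph{maximum-spend mechanism}, all plans share one vector of token prices.
Each plan charges a fee for the right to take any bundle whose value at those
prices is within the plan's budget. In a \emph{two-part-tariff mechanism}, each
plan charges a fee plus the value of the chosen bundle at the plan's own prices.
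In a \emph{minimum-spend mechanism}, each plan charges the value of the chosen
bundle at the plan's own prices, and requires this value to reach a committed
amount.
\end{definition}

A mechanism \emph{implements} the optimal menu if every type $w$ finds it optimal
to consume $y(\theta(w))$ and pay $t(\theta(w))$. On the interval of
$\theta\le\bar\theta$ with $\kappa(\theta)>0$, define the \emph{markup}
$m(\theta)\triangleq\theta/\kappa(\theta)$. By Lemma~\ref{lem:virtual}, this is the
markup $\theta/\bar\varphi(\theta)$ of BBS.

\begin{proposition}[Indirect Implementation]\label{prop:indirect}
A maximum-spend mechanism implements the optimal menu. If $m$ is decreasing,
possibly after discarding countably many points, then so do a two-part-tariff
mechanism and a minimum-spend mechanism. This condition holds if $F$ has an
increasing hazard rate.
\end{proposition}

To see why, plot the payment $T(Q)$ against the cost $C(Q)$, and mark the point
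chosen by some type. His maximum-spend plan is the horizontal segment to the left
of that point. His two-part tariff is the tangent there. His minimum-spend plan is
the ray from the origin through the point, continued to the right. The segment
lies above the curve because the curve is increasing. When the markup is
decreasing the curve is concave, so the tangent lies above it, and the ray is
steeper than the tangent.\footnote{The quantity discount is therefore per dollar
of tokens. The average price of \emph{quality}, $T(Q)/Q$, is increasing because
$T$ is convex and $T(0)=0$. An informal remark after Proposition 3 of BBS says
that it falls, but none of their propositions relies on this.}

\section{Conclusion}

The argument separates the roles of the assumptions. Homogeneity and concavity
produce the scalar type. A rising marginal cost allows the provider to treat each
unit of quality as its own market, whatever the distribution of types. That
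distribution matters for implementation through one property: whether the monopoly
markup $P(k)/k$ falls with cost. When it does, a single tangent inequality
delivers both the two-part tariffs and the minimum-spend plans.

\appendix
\section{Proofs and Derivations}\label{app:proofs}

\paragraph{Proof of Proposition~\ref{prop:utility}}
Write $\theta=\theta(w)$. The case $\theta=0$ is trivial. Otherwise,
$a_i\triangleq(w_i/\theta)^{1/(1-\sigma)}$ is a probability density on the tasks.
Let $S=\{i:a_i>0\}$. For any feasible division, homogeneity, Jensen's inequality,
and monotonicity give, in turn,
\[
  \int_0^1w_i\Psi(x_i)\,di
  =\theta\int_Sa_i\Psi(x_i/a_i)\,di
  \le\theta\,\Psi\Big(\int_Sx_i\,di\Big)
  \le\theta\,\Psi(X).
\]
Both inequalities are equalities at $x_i=a_iX$. Multiplying by $\Phi(Z)$ gives the
formula. If $g(y)>0$, then $\Psi$ is strictly concave, and hence strictly
increasing, near $X$. Equality then forces $\int_Sx_i\,di=X$ and $x_i/a_i=X$
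almost everywhere on $S$.\hfill$\square$

\paragraph{Proof of Lemma~\ref{lem:cost}}
Multiplying $X$ by $r$ multiplies quality by $r^\sigma$. So every quality is
attainable, and a cheapest bundle exists because $g$ is continuous and the sets
$\{B\le b\}$ are compact. By the same scaling, any excess quality can be traded
for a strictly lower cost. Hence the constraint binds and $C$ is strictly
increasing. The only cheapest bundle for $Q=0$ is $y=0$.

Take two distinct cheapest bundles for qualities $Q,Q'>0$, which may be equal. For
$\lambda\in(0,1)$, their mixture has quality strictly above
$\lambda Q+(1-\lambda)Q'$, so
\[
  C(\lambda Q+(1-\lambda)Q')<\lambda C(Q)+(1-\lambda)C(Q').
\]
This gives uniqueness, and strict convexity on $(0,\infty)$. If $(X,Z)$ is cheapest
for $Q>0$, scaling gives $C(Q')\le(Q'/Q)^{1/\sigma}c\cdot X+\hat c\cdot Z$, with
equality at $Q'=Q$. A convex function touched from above by a differentiable one
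is differentiable at the point of contact (the device of \citealp{bs}).

At zero we argue as BBS do. Let $y_0=(X_0,z_0)$ with $\Psi(X_0)>0$, and let
$Q_r=g(ry_0)$. As $r\downarrow0$, we have $Q_r\to0$ and, by \eqref{eq:inada},
$C(Q_r)/Q_r\le rB(y_0)/Q_r\to0$. So $C$ is continuous at $0$, convex on
$[0,\infty)$, and $C'(0)=0$. The derivative of a differentiable convex function is
continuous.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:efficient}}
By Proposition~\ref{prop:utility}, the best surplus from a bundle $y$ is
$\theta(w)g(y)-B(y)$. By Lemma~\ref{lem:cost}, its unique maximizer is the cheapest
bundle with $C'(Q)=\theta(w)$. Proposition~\ref{prop:utility} also gives the
division among tasks.\hfill$\square$

\paragraph{Proof of Lemma~\ref{lem:prices}}
Let $k<\bar\theta$. The function $(p-k)D(p)$ is upper semicontinuous on
$[k,\bar\theta]$, strictly positive on $(k,\bar\theta)$, and at most zero outside
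$(k,\bar\theta]$. This proves the first sentence.

Let $p$ and $p'$ be optimal at costs $k<k'<\bar\theta$. Adding the two optimality
inequalities gives $D(p)\ge D(p')$. If $p>p'$, then $D(p)=D(p')>0$, and $p$ beats
$p'$ at cost $k'$. So $p\le p'$. Thus $P$ is increasing, and the optimal price is
unique at each $k\in(0,\bar\theta)$ where $P$ is continuous.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:menu}}
\emph{The menu earns $\Pi^*$.} The marginal price $p$ in \eqref{eq:tariff} is
increasing. By the definitions of $\kappa$ and $Q(\theta)$, the set
$\{q:p(q)\le\theta\}$ is an initial interval of length $Q(\theta)$. Therefore
$Q(\theta)$ maximizes $\theta Q-T(Q)$ over $Q\ge0$, and the maximum is
\[
  \int_0^\infty(\theta-p(q))^+\,dq
  =\int_0^\theta\!\!\int_0^\infty\one\{p(q)\le r\}\,dq\,dr
  =\int_0^\theta Q(r)\,dr.
\]
So $t(\theta)=T(Q(\theta))$. By Proposition~\ref{prop:utility}, the menu is
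incentive compatible and individually rational. The profit from type $\theta$ is
$\int_0^\infty(p(q)-C'(q))\one\{p(q)\le\theta\}\,dq$. Its expectation is $\Pi^*$,
which is finite because $\pi(C'(q))=0$ for $q\ge\bar Q$.

\emph{No menu earns more.} Take any menu, and write $\theta_w=\theta(w)$ and
$Q_w=g(y_w)$. Form the upper envelope of the buyers' indifference lines,
\[
  H(q)\triangleq\sup_w\,\{t_w+\theta_w(q-Q_w)\}.
\]
By Proposition~\ref{prop:utility}, individual rationality says that $H(0)\le0$, and
incentive compatibility says that $H(Q_w)=t_w$. The function $H$ is convex and
Lipschitz, with right derivative $h\le\bar\theta$. The line of type $w$ supports
$H$ at $Q_w$, so $h(q)\le\theta_w$ for $q<Q_w$. Hence
\begin{equation}\label{eq:pointwise}
\begin{split}
  t_w-B(y_w)&\le\int_0^{Q_w}\big(h(q)-C'(q)\big)\,dq\\
  &\le\int_0^\infty\big(h(q)-C'(q)\big)^+\one\{h(q)\le\theta_w\}\,dq.
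\end{split}
\end{equation}
Taking expectations,
\begin{equation}\label{eq:bound}
  \expect[t_w-B(y_w)]\le\int_0^\infty\big(h(q)-C'(q)\big)^+D(h(q))\,dq\le\Pi^*.
\end{equation}

\emph{Uniqueness.} Suppose the menu earns $\Pi^*$. Then \eqref{eq:bound} is tight,
so $h(q)$ is an optimal price at cost $C'(q)$ for almost every $q<\bar Q$. Since
$C'$ is injective, Lemma~\ref{lem:prices} gives $h=p>C'$ almost everywhere below
$\bar Q$. Above $\bar Q$ we have $h\le\bar\theta<C'$. Both inequalities in
\eqref{eq:pointwise} are also tight almost surely. The second then says that type
$w$ takes, up to a null set, exactly the units with $p(q)\le\theta_w$, so
$Q_w=Q(\theta_w)$. The first says that $y_w$ is the cheapest bundle and that
$H(0)=0$, so $t_w=T(Q_w)=t(\theta_w)$.\hfill$\square$

\paragraph{Proof of Lemma~\ref{lem:virtual}}
Fix $k\ge0$. By the definition of $\pi$, the line $u\mapsto\pi(k)+ku$ lies above
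$R$ and touches it at $u=D(P(k))$. The same is then true with $\bar R$ in place of
$R$. Since $\bar R$ is concave and $D$ is decreasing, $P(k)\le\theta$ implies
$\bar\varphi(\theta)\ge k$, and $P(k)>\theta$ implies $\bar\varphi(\theta)\le k$.
The supremum defining $\kappa(\theta)$ is therefore
$\bar\varphi(\theta)^+$.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:indirect}}
Fix $\theta_0$ with $Q_0\triangleq Q(\theta_0)>0$, and let $B_0=C(Q_0)$ and
$t_0=T(Q_0)$. It suffices to find, for each such $\theta_0$, a plan that charges
$t_0$ for $y(\theta_0)$ and at least $T(g(y))$ for every bundle $y$ that it
permits. Indeed, every choice of plan and bundle then gives type $\theta$ at most
$\max_Q\{\theta Q-T(Q)\}$. He attains this payoff with $y(\theta)$ under his own
plan, or by declining if $Q(\theta)=0$.

\emph{Maximum spend.} Use prices $(c,\hat c)$, budget $B_0$, and fee $t_0$. If
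$B(y)\le B_0$, then $g(y)\le Q_0$, so $T(g(y))\le t_0$.

\emph{Two-part tariffs.} Let $m$ be decreasing. We first check that $P(k)/k$ is
decreasing. It equals $1$ for $k\ge\bar\theta$, so take $0<k<k'\le\bar\theta$. If
$P(k)=P(k')$, there is nothing to prove. Otherwise, take undiscarded points with
$P(k)<\theta<\theta'<P(k')$. Then $\kappa(\theta)\ge k$ and
$\kappa(\theta')\le k'$, so
\[
  \theta'/k'\le m(\theta')\le m(\theta)\le\theta/k.
\]
Letting $\theta\downarrow P(k)$ and $\theta'\uparrow P(k')$ proves the claim.

Thus $\mu(q)\triangleq p(q)/C'(q)$ is decreasing. With $\mu_0=\mu(Q_0)$, for every
$Q\ge0$,
\[
  T(Q)-t_0-\mu_0\,(C(Q)-B_0)=\int_{Q_0}^Q(\mu(q)-\mu_0)\,C'(q)\,dq\le0.
\]
Since $C(g(y))\le B(y)$, every bundle satisfies
\begin{equation}\label{eq:tangent}
  T(g(y))\le t_0+\mu_0\,(B(y)-B_0).
\end{equation}
The right side is the required two-part tariff, with prices $\mu_0(c,\hat c)$ and
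fee $t_0-\mu_0B_0$.

\emph{Minimum spend.} At $y=0$, \eqref{eq:tangent} reads $t_0/B_0\ge\mu_0$. Use
prices $(t_0/B_0)(c,\hat c)$ and commitment $t_0$. The plan permits the bundles
with $B(y)\ge B_0$ and charges $t_0+(t_0/B_0)(B(y)-B_0)$ for them. This is at least
the right side of \eqref{eq:tangent}.

Finally, if the hazard rate is increasing, then so is $\varphi$, and
$\bar\varphi=\varphi$. Hence $1/m(\theta)=1-(1-F(\theta))/(\theta f(\theta))$ off a
countable set, and this expression is increasing.\hfill$\square$

\end{document}
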